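\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\DD{\mathcal{D}}
\def\CC{\mathcal{C}}
\def\JJ{\mathcal{J}}
\def\lsp{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for right LCM semigroup $C^*$-algebras]{On the uniqueness theorem for $C^*$-algebras of right LCM semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the uniqueness theorem of Brownlowe, Larsen and Stammeier for the $C^*$-algebra of a cancellative right LCM semigroup. The proof reproduces a single matrix coefficient of the left regular representation inside a given representation. As applications we recover their criterion for pure infiniteness and simplicity, and their uniqueness result for the inner core.
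\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent Coburn showed in \cite{Cob} that all non-unitary isometries generate the same $C^*$-algebra. Following Nica's work on quasi-lattice ordered groups \cite{Ni}, Laca and Raeburn found the analogue for their positive cones: under an amenability hypothesis, a covariant family of isometries $V_p$ gives a faithful representation exactly when no finite product of projections $1-V_pV_p^*$ with $p\neq 1$ vanishes \cite[Theorem~3.7]{LaRa}. The main theorem of Brownlowe, Larsen and Stammeier \cite[Theorem~4.3]{BLS} extends this criterion to cancellative right LCM semigroups. These may have non-trivial units and are not assumed to embed in a group.

The proofs in \cite{LaRa,BLS} use the method of Cuntz \cite{Cun}. One shows that the given representation $\pi$ is faithful on the diagonal, and then that the expectation onto the diagonal descends to the image of $\pi$. For the second step one locates a projection on which the diagonal part of a given element attains its norm, sorts the off-diagonal terms according to their position relative to this projection, and shrinks the projection to remove each kind of term in turn.

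Later work has put the theorem in wider settings. Kwa\'sniewski and Larsen treat Nica-Toeplitz algebras over right LCM semigroups by means of $C^*$-precategories \cite{KL1,KL2}. For submonoids of groups, Laca and Sehnem \cite{LS} simplify and strengthen the results of \cite{BLS}. They reduce faithfulness first to the crossed product of the diagonal by the units, then to the diagonal by topological freeness, and finally to a condition on projections. Eagle, Goerke and Laca extend the first reduction to left cancellative small categories with Hausdorff groupoid \cite[Theorem~5.19]{EGL}. Related groupoid results can be found in \cite{LiG,Sta}.

The proof given here needs no intermediate subalgebra on which $\pi$ is shown to be faithful, no expectation on the image of $\pi$, and no crossed product or groupoid model. Let $\omega$ be the vector state of the left regular representation at the identity of the semigroup. Since $\ker\pi$ is an ideal, it is enough to show that $\omega$ vanishes on it. At the identity the only distinction left to make is between units and non-units, and for each finite sum $a$ of monomials one can write down a unit vector $\eta$ with $(\pi(a)\eta\mid\eta)=\omega(a)$.

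Several ideas are borrowed. Testing an ideal against states is the method of Archbold and Spielberg \cite{AS} and of the abstract uniqueness theorems in \cite{NR} and \cite[Theorem~3.3]{BNR}. The closest precedent is \cite{EGL}, which combines this method with conjugation along orbits of a groupoid. The repeated application of condition (D2) is taken from \cite[Lemma~4.6]{BLS}. Our contribution is the direct argument that results from using one state and explicit vectors. No result from the papers above is assumed.

Sections~\ref{sec:semigroups} and~\ref{sec:algebras} contain the definitions, the reduction to monoids, and the basic property of $\omega$. The uniqueness theorem is proved in Section~\ref{sec:uniqueness}. Sections~\ref{sec:pi} and~\ref{sec:core} obtain \cite[Theorems~5.3 and~7.4]{BLS} by the same method.

\section{Preliminaries on semigroups}\label{sec:semigroups}
\noindent Throughout, $S$ is a cancellative semigroup. If $S$ has an identity $1$, then $S^*$ denotes its group of units and $\tilde S=S$. Otherwise $S^*=\emptyset$, and $\tilde S=S\cup\{1\}$ is obtained by adjoining an identity. For $F\subset S$ we write $FS=\bigcup_{q\in F}qS$. In a monoid, $1\in qS$ holds only if $q$ is a unit, because $qt=1$ gives $qtq=q$ and so $tq=1$.

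\begin{definition}\label{def:lcm}
We call $S$ \emph{right LCM} if, for all $p,q\in S$, the set $pS\cap qS$ is either empty or equal to $rS$ for a common multiple $r\in p\tilde S\cap q\tilde S$.
\end{definition}

\noindent The same then holds for $p,q\in\tilde S$. In a monoid, $r$ is automatically a common multiple. In general this is part of the notion used in \cite[Definition~2.2 and Lemma~3.11]{BLS}; see also Remark~\ref{rmk:convention}.

The \emph{constructible right ideals} form the smallest family $\JJ(S)$ that contains $\emptyset$ and $S$ and is stable under $X\mapsto pX$ and $X\mapsto p^{-1}X=\{t\in S\mid pt\in X\}$ for $p\in S$. If $pS\cap qS=puS$, then $p^{-1}(qS)=uS$. Hence a right LCM semigroup has
\[
\JJ(S)=\{\emptyset\}\cup\{pS\mid p\in\tilde S\}.
\]
The next lemma is needed only for semigroups without identity.

\begin{lemma}\label{lem:unitise}
Let $S$ be right LCM without identity. Then $p\notin pS$ for all $p\in S$, and $\tilde S$ is a cancellative right LCM monoid whose only unit is $1$. Moreover, $\emptyset\mapsto\emptyset$, $pS\mapsto p\tilde S$ is a bijection $\JJ(S)\to\JJ(\tilde S)$ that respects intersections and left multiplication.
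\end{lemma}
\begin{proof}
If $pu=p$ with $p,u\in S$, then cancelling in $pus=ps$ and then in $tus=ts$ shows that $u$ is an identity. So $pu\neq p$, and by symmetry $up\neq p$. Thus $p\notin pS$ and $\tilde S$ is cancellative. Clearly no element of $S$ is a unit of $\tilde S$.

Suppose $t,q\in\tilde S$ and $tS\subseteq qS$. Then $tS=tuS$ for some $u\in\tilde S$ with $tu\in q\tilde S$. Now $uS=S$ forces $u=1$, so $t\in q\tilde S$. The stated map is therefore $X\mapsto\{t\in\tilde S\mid tS\subseteq X\}$. This respects intersections, so $\tilde S$ is right LCM. Its inverse is $Y\mapsto YS$, which respects left multiplication.
\end{proof}

\section{The semigroup C*-algebra and the state at the identity}\label{sec:algebras}
\noindent Let $S$ be right LCM. Following \cite{Li} and \cite[Definition~3.2]{BLS}, we let $C^*(S)$ be the universal unital $C^*$-algebra for isometries $v_p$, $p\in S$, and projections $e_X$, $X\in\JJ(S)$, subject to
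\[
\begin{array}{ll}
\text{(L1)}\quad v_pv_q=v_{pq}, & \qquad\text{(L2)}\quad v_pe_Xv_p^*=e_{pX},\\[1mm]
\text{(L3)}\quad e_\emptyset=0,\ e_S=1, & \qquad\text{(L4)}\quad e_Xe_Y=e_{X\cap Y}.
\end{array}
\]
For a monoid, (L1) forces $v_1=1$. So Lemma~\ref{lem:unitise} shows that $C^*(S)$ and $C^*(\tilde S)$ have the same presentation. We identify them, and assume in the rest of this section that $S$ is a monoid. When $S$ has no identity, the objects defined below are those of $\tilde S$.

We have $v_pv_p^*=e_{pS}$ for $p\in S$, and $v_x^*=v_{x^{-1}}$ for $x\in S^*$. Since $v_q^*v_s=v_q^*e_{qS\cap sS}v_s$, we get
\begin{equation}\label{eq:nica}
v_q^*v_s=\begin{cases}
v_{q'}v_{s'}^*&\text{if }qS\cap sS=rS\text{ and }r=qq'=ss',\\
0&\text{if }qS\cap sS=\emptyset.
\end{cases}
\end{equation}
Hence the spaces $A_F=\lsp\{v_pv_q^*\mid p,q\in F\}$, for finite $F\subset S$, have dense union in $C^*(S)$. The \emph{diagonal} $\DD$ is the closed span of the $e_X$. We say that \emph{$\Phi_\DD$ is faithful} if
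\[
\Phi_\DD(v_pv_q^*)=\delta_{p,q}\,v_pv_p^*
\]
defines a faithful conditional expectation of $C^*(S)$ onto $\DD$.

Let $(\varepsilon_s)_{s\in S}$ be the usual basis of $\ell^2(S)$. The \emph{left regular representation} $\lambda$ is given by $\lambda(v_p)\varepsilon_s=\varepsilon_{ps}$, with $\lambda(e_X)$ the projection onto $\ell^2(X)$. Put $\omega(a)=(\lambda(a)\varepsilon_1\mid\varepsilon_1)$. The vector $\lambda(v_p)^*\varepsilon_1$ equals $\varepsilon_{p^{-1}}$ if $p$ is a unit, and is zero otherwise. Thus
\begin{equation}\label{eq:omega}
\omega(v_pv_q^*)=\begin{cases}1&\text{if }p=q\in S^*,\\0&\text{otherwise.}\end{cases}
\end{equation}

The following lemma amounts to the known faithfulness of $\lambda$ \cite[Theorem~6.2]{BLS}. We prove it directly.

\begin{lemma}\label{lem:ideal}
Suppose $\Phi_\DD$ is faithful. If $\omega$ vanishes on a closed ideal $J$ of $C^*(S)$, then $J=0$.
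\end{lemma}
\begin{proof}
Consider a non-empty finite sum $d=\sum c_Xe_X$ over distinct non-empty ideals $X$, with all $c_X\neq0$. If $pS$ is maximal among these ideals, then no other one contains $p$, so $\lambda(d)\varepsilon_p=c_{pS}\varepsilon_p\neq0$. Thus $\lambda$ is injective on the span of the $e_X$. This span is a union of finite-dimensional $C^*$-algebras, so $\lambda$ is isometric on it, and hence on $\DD$.

If $(\lambda(v_pv_q^*)\varepsilon_s\mid\varepsilon_s)\neq0$, then $s=qt=pt$ for some $t$, and so $p=q$. By linearity and continuity, $\lambda(\Phi_\DD(a))$ is therefore the diagonal operator with entries $(\lambda(a)\varepsilon_s\mid\varepsilon_s)=\omega(v_s^*av_s)$, for every $a\in C^*(S)$. For positive $a\in J$ these entries vanish. Hence $\Phi_\DD(a)=0$, and $a=0$.
\end{proof}

\section{The uniqueness theorem}\label{sec:uniqueness}
\noindent In a monoid, $sS$ meets $S\setminus FS$ exactly when $s\notin FS$. The condition on units introduced in \cite[Section~4]{BLS} can therefore be written as follows.
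\begin{enumerate}
\item[(D2)] For all $s_0\in S$, finite $F\subset S$, $s_1\in s_0S\setminus FS$ and $x\in S^*\setminus\{1\}$, some $s_2\in s_1S\setminus FS$ satisfies $s_0^{-1}s_2S\cap xs_0^{-1}s_2S=\emptyset$.
\end{enumerate}

\begin{thm}[{\cite[Theorem~4.3]{BLS}}]\label{thm:main}
Let $S$ be a cancellative right LCM semigroup for which $\Phi_\DD$ is faithful. Suppose that either
\begin{enumerate}[(1)]
\item $|S^*|\leq1$, or
\item $|S^*|>1$ and \textup{(D2)} holds.
\end{enumerate}
Let $\pi:C^*(S)\to B$ be the $*$-homomorphism determined by isometries $V_p$ and projections $E_X$ that satisfy \textup{(L1)--(L4)} in a $C^*$-algebra $B$. Then $\pi$ is injective if and only if
\begin{equation}\label{eq:proper}
\prod_{p\in F}(1-E_{pS})\neq0\quad\text{for all finite }F\subset S\setminus S^*.
\end{equation}
\end{thm}

\begin{remark}
(a) If $S$ has no identity, then $\tilde S$ falls under (1) and its set of non-units is $S$. The theorems for $S$ and $\tilde S$ are then the same statement, so in the proof we assume that $S$ is a monoid.

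(b) If $S^*=\{1\}$, then (D2) is vacuously true. Thus (D2) holds in both cases. We shall use it only with $s_0=1$.
\end{remark}

\noindent Represent $B$ faithfully and unitally on a Hilbert space $H$. The next proposition finds vectors in $H$ that behave like $\varepsilon_1$.

\begin{prop}\label{prop:vector}
Assume \textup{(D2)} and \eqref{eq:proper}. For each finite $F\subset S$ there is a unit vector $\eta\in H$ such that $(\pi(a)\eta\mid\eta)=\omega(a)$ for all $a\in A_F$.
\end{prop}
\begin{proof}
Let $N=F\setminus S^*$. Start from $1\in S\setminus NS$ and apply (D2), with $s_0=1$ and the set $N$, successively to the units $x=pq^{-1}$ for distinct $p,q\in F\cap S^*$. Each step passes to a right multiple, and so preserves the disjointness obtained at earlier steps. We arrive at $s\in S\setminus NS$ such that the ideals $p^{-1}sS$, $p\in F\cap S^*$, are pairwise disjoint.

For $q\in N$, \eqref{eq:nica} shows that $V_q^*V_s$ is either $0$ or $V_{q'}V_{s'}^*$ with $qq'=ss'$. Here $s'$ is not a unit, since $s\notin qS$. By \eqref{eq:proper} there is a unit vector $\xi$ annihilated by these finitely many operators $V_{s'}^*$. Put $\eta=V_s\xi$.

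Then $V_q^*\eta=0$ for $q\in N$. For $p\in F\cap S^*$, the vectors $V_p^*\eta=V_{p^{-1}s}\xi$ are orthonormal, because the projections $E_{p^{-1}sS}$ are mutually orthogonal. Comparing with \eqref{eq:omega} gives
\[
(V_pV_q^*\eta\mid\eta)=(V_q^*\eta\mid V_p^*\eta)=\omega(v_pv_q^*)\quad\text{for all }p,q\in F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For finite $F\subset S\setminus S^*$, the operator $\lambda\big(\prod_{p\in F}(1-e_{pS})\big)$ fixes $\varepsilon_1$. So the product is non-zero, and an injective $\pi$ satisfies \eqref{eq:proper}.

Conversely, assume \eqref{eq:proper}. Proposition~\ref{prop:vector} gives $|\omega(a)|\leq\|\pi(a)\|$ on each $A_F$, and hence on $C^*(S)$. Thus $\omega$ vanishes on $\ker\pi$, and $\ker\pi=0$ by Lemma~\ref{lem:ideal}.
\end{proof}

\begin{remark}\label{rmk:convention}
The theorem becomes false if $r$ in Definition~\ref{def:lcm} is not required to be a common multiple. Take the additive semigroup $S=\{(m,n)\in\N^2\mid m,n\geq1\}$. Its non-empty constructible ideals are the distinct sets $k+S$ for $k\in\N^2$, and $(k+S)\cap(l+S)=(k\vee l)+S$. Since $v_qv_r^*=v_r^*e_{q+r+S}v_q$, the elements $v_p^*e_Xv_q$ span a dense subalgebra of $C^*(S)$. As $v_p^*e_Xv_p\in\DD$, averaging over the gauge action of $\mathbb{T}^2$ shows that $\Phi_\DD$ is faithful. If $U$ is the unilateral shift, then $V_{(m,n)}=U^m$ and $E_{(m,n)+S}=U^mU^{*m}$ satisfy (L1)--(L4) and \eqref{eq:proper}. However, $V_{(1,1)}=V_{(1,2)}$ while $v_{(1,1)}\neq v_{(1,2)}$.

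We also note that $S=\N^\times\setminus\{1\}$ from \cite[Example~3.9]{BLS} satisfies neither form of the definition, as $2S\cap3S=6\N^\times$ is not of the form $rS$. In that example the theorem should be applied to $\N^\times$.
\end{remark}

\section{Purely infinite simple algebras}\label{sec:pi}
\noindent Under a further condition on $S$, the vector in Proposition~\ref{prop:vector} can be replaced by one of the generating isometries. We recall the relevant conditions from \cite{BLS}.
\begin{enumerate}
\item[(D1)] For $x\in S^*$ and $X\in\JJ(S)$, the ideals $xX$ and $X$ are equal or disjoint.
\item[(D3)] For $s\in S$ and finite $F\subset S$ with $sS\not\subseteq FS$, some $s'\in sS$ satisfies $s'S\cap FS=\emptyset$.
\end{enumerate}
The action of $S^*$ on $\JJ(S)$ is \emph{strongly effective} if, for each $x\in S^*\setminus\{1\}$, every principal right ideal contains an element $q$ with $xqS\neq qS$.

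\begin{thm}[{\cite[Theorem~5.3]{BLS}}]\label{thm:pi}
Let $S\neq\{1\}$ be a cancellative right LCM semigroup that satisfies \textup{(D3)} and for which $\Phi_\DD$ is faithful. Then $C^*(S)$ is purely infinite and simple in each of the following cases:
\begin{enumerate}[(1)]
\item $|S^*|\leq1$;
\item $|S^*|>1$ and \textup{(D2)} holds;
\item $|S^*|>1$, \textup{(D1)} holds, and the action of $S^*$ on $\JJ(S)$ is strongly effective.
\end{enumerate}
\end{thm}

\noindent The trivial monoid is excluded because its $C^*$-algebra is $\C$. We use the standard fact that a unital $C^*$-algebra of dimension at least two is purely infinite and simple if, for every $b\neq0$, there are $y,z$ with $ybz=1$ \cite[Theorem~V.5.5]{Dav}.

\begin{proof}
Let $F\subset\tilde S$ be finite and let $N$ be its set of non-units. Then $NS\neq S$. Indeed, in a monoid $1\notin NS$. If $S$ has no identity and $N\neq\emptyset$, take $q\in N$ with $qS$ maximal; then $q\in NS$ would give $q\in qS$, contrary to Lemma~\ref{lem:unitise}. For any $t\in S$ we may thus apply (D3) to $t$ and $tN$. Cancelling $t$, we obtain $s\in S$ with $sS\cap NS=\emptyset$.

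In all three cases, given a unit $x\neq1$, every principal right ideal contains some $q$ with $qS\cap xqS=\emptyset$. As in Proposition~\ref{prop:vector}, we can therefore replace $s$ by a right multiple for which the ideals $p^{-1}sS$, $p\in F\setminus N$, are pairwise disjoint. Now $v_q^*v_s=0$ for $q\in N$, and the $v_p^*v_s$ for $p\in F\setminus N$ are isometries with orthogonal ranges. By \eqref{eq:omega},
\begin{equation}\label{eq:compress}
v_s^*av_s=\omega(a)1\quad\text{for all }a\in A_F.
\end{equation}

Let $b\neq0$. By Lemma~\ref{lem:ideal} there is an element $c=ybz$ with $\omega(c)=1$. Choose $F$ and $a\in A_F$ with $\|c-a\|<1/2$, and take $s$ as in \eqref{eq:compress}. Then
\[
\|v_s^*cv_s-1\|\leq\|c-a\|+|\omega(a)-\omega(c)|<1,
\]
so $v_s^*ybzv_s$ is invertible. Finally, $C^*(S)\neq\C1$ because $\lambda(v_p)$ is not scalar for $p\neq1$.
\end{proof}

\section{Uniqueness using the inner core}\label{sec:core}
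\noindent For a monoid $S$, the \emph{inner core} $\CC_I$ is the $C^*$-subalgebra generated by $\DD$ and the unitaries $v_x$, $x\in S^*$. The hypotheses of \cite[Theorem~7.4]{BLS} include two faithful expectations whose composition is $\Phi_\DD$, so that result is contained in the next one. Versions for reduced algebras that likewise omit the remaining hypotheses of \cite[Theorem~7.4]{BLS} appear in \cite[Theorem~5.1]{LS} and \cite[Theorem~5.19]{EGL}.

\begin{thm}\label{thm:core}
Let $S$ be a cancellative right LCM monoid for which $\Phi_\DD$ is faithful. If a $*$-homomorphism $\pi$ of $C^*(S)$ is injective on $\CC_I$, then it is injective.
\end{thm}
\begin{proof}
Let $a\in A_F$ and $Q=\prod_{q\in F\setminus S^*}(1-e_{qS})$. Since $Qv_q=0$ for $q\in F\setminus S^*$, we have $QaQ\in\CC_I$. Since $\lambda(Q)\varepsilon_1=\varepsilon_1$, it follows that
\[
|\omega(a)|=|\omega(QaQ)|\leq\|QaQ\|=\|\pi(QaQ)\|\leq\|\pi(a)\|.
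\]
By density $\omega$ vanishes on $\ker\pi$, and Lemma~\ref{lem:ideal} applies.
\end{proof}

\end{document}
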